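\documentclass{amsart}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}

\title[Euler characteristic of Gorenstein minimal varieties]{On the Euler characteristic of Gorenstein minimal varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

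\begin{document}

\begin{abstract}
Let $X$ be a complex projective variety of general type with a generically finite morphism onto an abelian variety $A$. Koll\'ar conjectured that $\chi(\omega_X)>0$, and Ein and Lazarsfeld refuted this with a minimal threefold of index two. We prove the conjecture in every dimension for varieties with a Gorenstein minimal model, under a condition on the branch divisor. The condition holds if this divisor is log canonical, or if it is pulled back from the simple factors of $A$. Examples show that neither case survives without the Gorenstein assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex projective variety $X$ with canonical singularities has maximal Albanese dimension if it admits a morphism to an abelian variety that is generically finite onto its image. The generic vanishing theorem \cite{GL87} then gives $\chi(\omega_X)\geq 0$, and Koll\'ar \cite[17.9]{Kol95} conjectured that the inequality is strict when $X$ is of general type. This is classical for curves and surfaces. In higher dimensions the following is known.
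\begin{itemize}[leftmargin=*]
\item Ein and Lazarsfeld \cite{EL97} proved the conjecture when the Albanese image is not fibred by tori. They also found a counterexample, which is a minimal threefold of index two.
\item The Albanese variety of a counterexample has at least three simple factors (\cite{CDJ14}). The counterexamples of dimension three are classified in \cite{CDJ14}, and those with exactly three simple factors are described in \cite{CJ14}. For further structure results and examples, see \cite{DJL17}.
\item A Gorenstein minimal threefold of general type satisfies $K_X^3\leq 72\chi(\omega_X)$ by \cite{Miy87}, so it is never a counterexample.
\end{itemize}

The last item raises the question of whether the conjecture holds for smooth, or Gorenstein, minimal varieties of any dimension. The argument for threefolds uses that $\chi(\omega_X)$ is a multiple of $c_1c_2$, and it does not extend. In this paper we give a positive answer in all dimensions, subject to a condition on the branch divisor.

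Let $\ell(A)$ denote the number of simple isogeny factors of an abelian variety $A$, counted with multiplicity.

\begin{defn}\label{def: admissible}
A reduced divisor $B$ on $A$ is \emph{admissible} if there are an isogeny $\mu\colon A_1\times\dots\times A_s\to A$ and reduced divisors $B_j$ on $A_j$ such that $\mu^*B=\sum_j\pr_j^*B_j$, and each pair $(A_j,B_j)$ is log canonical outside a closed subset of codimension greater than $\ell(A_j)$.
\end{defn}

For a simple factor $A_j$ this puts no restriction on $B_j$.

\begin{thm}\label{main1}
Let $X$ be a Gorenstein minimal variety of general type, and $a\colon X\to A$ a generically finite morphism onto an abelian variety. If the branch divisor $B$ of $a$ is admissible, then $\chi(\omega_X)>0$. This applies in particular in the following two cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(A,B)$ is log canonical, for instance $B$ has normal crossings.
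\item $A=\prod_j A_j$ with all $A_j$ simple, and there are generically finite surjective morphisms $V_j\to A_j$ together with a dominant rational map $\prod_j V_j\dashrightarrow X$ over $A$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm: nonsurj} extends this to morphisms that are not surjective. The threefold of Ein and Lazarsfeld satisfies both (i) and (ii), so the Gorenstein assumption cannot be dropped. The assumption concerns the minimal model, not the finite cover of $A$ defined by $a$. That cover may have singularities which are neither canonical nor Gorenstein; see Section~\ref{sec: ex}.

\begin{cor}\label{cor: top}
Let $X'$ be a smooth projective variety birational to a variety $X$ as in Theorem~\ref{main1}. Then the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every real closed one-form on $X'$ has a zero.
\item An automorphism of $X'$ acting trivially on $H^*(X',\QQ)$ has a fixed point, and induces the identity on the Albanese variety.
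\end{enumerate}
\end{cor}

Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW26} ask whether a variety of general type can carry a real closed one-form without zeros, and (i) rules this out in our class. For threefolds of general type, the second assertion of (ii) is due to Jiang, Liu and Zhao \cite{JLZ21}.

We have not been able to remove the condition on $B$. Thus Theorem~\ref{main1} proves only part of the following statement, which we expect to be true.

\begin{conj}
Every Gorenstein minimal variety $X$ of general type and of maximal Albanese dimension satisfies $\chi(\omega_X)>0$.
\end{conj}

The proof of Theorem~\ref{main1} compares two pieces of information about the monodromy at a point where several ramification divisors cross. Near such a point the cover is toric, and its pluricanonical forms are described by a polyhedron, as in \cite[\S4]{Rei87}. If $K_X$ is Cartier, a vertex of this polyhedron defines a monomial that is multivalued around \emph{every} branch through the point. If $\chi(\omega_X)=0$, the decomposition theorem of Chen and Jiang \cite{CJ18} shows that the local ring is generated by functions that are constant along abelian subvarieties. At a suitably chosen point, each such function is single-valued around \emph{some} branch. These two conclusions are incompatible. Admissibility is used only to find the point.

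Section~\ref{sec: local} contains the toric computation, and Section~\ref{sec: exist} the construction of the point. In Section~\ref{sec: chi} we draw the local consequence of $\chi(\omega_X)=0$ and prove the main results. Examples are given in Section~\ref{sec: ex}.

\medskip
\noindent{\bf Notation and Conventions.}
\medskip

Varieties are irreducible and defined over $\CC$.
\begin{itemize}[leftmargin=*]
\item A \emph{Gorenstein minimal variety} is a projective variety $X$ with canonical singularities such that $K_X$ is Cartier and nef.
\item A variety is \emph{of general type} if its resolutions are. If $X$ has canonical singularities, then $\chi(\omega_X)$ and the direct images of $\omega_X$ can be computed on a resolution.
\item For a generically finite surjective morphism $a\colon X\to A$ from a normal projective variety, we write $X\xrightarrow{\rho}Y\xrightarrow{\pi}A$ for the Stein factorization, and put $n=\dim A\geq 1$. The \emph{branch divisor} $B$ of $a$, or of $\pi$, is the reduced locus over which $\pi$ is not \'etale. It is a divisor by purity.
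\item For a divisor $D$ on $A$, we put $\mathrm{Stab}(D)=\{z\in A\mid D+z=D\}$.
\item $e_1,\dots,e_k$ is the standard basis of $\ZZ^k$, and $\langle\,,\rangle$ the standard pairing on $\RR^k$.
\end{itemize}

\section{Local behavior of branched covers}\label{sec: local}

In this section and the next, $\pi\colon Y\to A$ is a finite morphism from a normal variety onto an abelian variety, with branch divisor $B$.

\subsection{Corners}

\begin{defn}
A point $y\in Y$ is a \emph{corner} of length $k\geq 0$ if the following holds.
\begin{enumerate}[label=(\roman*)]
\item Exactly $k$ components $D_1,\dots,D_k$ of $B$ pass through $x=\pi(y)$, and there are local analytic coordinates $t_1,\dots,t_n$ centred at $x$ with $D_i=(t_i=0)$.
\item The germ $(Y,y)\to(A,x)$ is ramified over each $D_i$.
\end{enumerate}
We denote by $H_y$ the identity component of $\bigcap_i\mathrm{Stab}(D_i)$, with $H_y=A$ if $k=0$. The corner is \emph{rigid} if $H_y=0$.
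\end{defn}

\begin{nota}\label{nota: corner}
Let $y$ be a corner of length $k\geq1$. Let $\Delta$ be a small coordinate polydisc around $x$, and $U$ the connected component of $\pi^{-1}(\Delta)$ containing $y$. Since $Y$ is normal, $U\setminus\pi^{-1}(B)$ is a connected covering of $\Delta\setminus B$. It corresponds to a subgroup of finite index
\[
N\subset\ZZ^k=\pi_1(\Delta\setminus B).
\]
Let $M\subset\QQ^k$ be the dual lattice of $N$, and put $\sigma=\RR_{\geq0}^k$. A normal finite cover is determined by its \'etale part, so $U$ is the inverse image of $\Delta$ in
\[
\mathrm{Spec}\,\CC[M\cap\sigma]\times\CC^{n-k}.
\]
Writing $t'=(t_{k+1},\dots,t_n)$, the elements of $\sO^{\an}_{Y,y}$ are thus the convergent series
\begin{equation}\label{eq: series}
f=\sum_{m\in M\cap\sigma}c_m(t')\,t^m,\qquad t^m=t_1^{m_1}\cdots t_k^{m_k}.
\end{equation}
The cover $U\to\Delta$ is Galois with group $\ZZ^k/N$. The class $g_i$ of $e_i$ is the monodromy around $D_i$, and
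\begin{equation}\label{eq: monodromy}
g_i^*t^m=\exp(2\pi\sqrt{-1}\,m_i)\,t^m .
\end{equation}
Condition (ii) says that $e_i\notin N$ for all $i$. Equivalently, some sheet of $U\to\Delta$ is moved by all of $g_1,\dots,g_k$. Finally, we set
\begin{gather*}
\Omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}\wedge dt_{k+1}\wedge\dots\wedge dt_n,\\
P=\{m\in\RR^k\mid\langle m,v\rangle\geq1\text{ for all nonzero }v\in N\cap\sigma\}.
\end{gather*}
\end{nota}

\subsection{Pluricanonical forms at a corner}

The next lemma is standard in toric geometry; cf.~\cite[\S4]{Rei87}.

\begin{lem}\label{lem: forms}
The set $P$ is a nonempty rational polyhedron. For $r\geq 1$, the germs at $y$ of $r$-canonical forms that are holomorphic on a resolution of $U$ are exactly the forms $f\,\Omega^{\otimes r}$, with $f$ as in \eqref{eq: series} and $c_m=0$ for $m\notin rP$.
\end{lem}

\begin{proof}
Choose a subdivision of $\sigma$ that is regular with respect to $N$, and let $v_1,\dots,v_p$ be the primitive generators of its rays. Every element of $N\cap\sigma$ is a nonnegative integral combination of the $v_j$. Hence $P$ is defined by the finitely many inequalities $\langle m,v_j\rangle\geq1$. It contains $(1,\dots,1)$.

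Holomorphy of a pluricanonical form does not depend on the resolution, so we may use the toric one given by the subdivision. There $\Omega$ has a simple pole along the divisor $E_j$ attached to $v_j$, and no other zeros or poles. Thus $f\,\Omega^{\otimes r}$ is holomorphic if and only if $f$ is holomorphic and vanishes to order at least $r$ along each $E_j$. The order of $f$ along $E_j$ is $\min\{\langle m,v_j\rangle\mid c_m\neq0\}$.
\end{proof}

\begin{lem}\label{lem: cube}
The polyhedron $P$ has a vertex, and every vertex $m$ of $P$ satisfies $0<m_i<1$ for $1\leq i\leq k$.
\end{lem}

\begin{proof}
A positive multiple of $e_i$ lies in $N$, so all points of $P$ have positive coordinates. In particular $P$ contains no line, and therefore has a vertex.

Let $m$ be a vertex. The vectors $v\in N\cap\sigma$ with $\langle m,v\rangle=1$ span $\RR^k$. Given $i$, one of them has $v_i\neq0$, and then $v_i\geq1$ because $N\subset\ZZ^k$. Since $e_i\notin N$, the vector $v-e_i$ is a nonzero element of $\sigma$. It follows that $1-m_i=\langle m,v-e_i\rangle>0$.
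\end{proof}

\begin{prop}\label{prop: vertex}
Suppose that there is a birational morphism $\rho\colon X\to Y$ from a Gorenstein minimal variety of general type. Then at any corner of positive length, every vertex of $P$ lies in $M$. In particular, $M$ contains a vector none of whose coordinates is an integer.
\end{prop}

\begin{proof}
Let $m^0\in\QQ^k$ be a vertex. The vectors $w$ for which $\langle\cdot,w\rangle$ attains its minimum on $P$ at $m^0$ form a $k$-dimensional cone in $\sigma$. We choose such a $w$ whose coordinates are linearly independent over $\QQ$; they are then positive. For $f\neq 0$ as in \eqref{eq: series}, put
\[
\nu(f)=\min\{\langle m,w\rangle\mid c_m\neq0\}.
\]
This defines a valuation on the fraction field of $\sO^{\an}_{Y,y}$. It is nonnegative on $\sO^{\an}_{Y,y}$ and takes values in $\langle M,w\rangle$. For a meromorphic $r$-canonical form $\theta$ we write $\nu(\theta)=\nu(\theta/\Omega^{\otimes r})$.

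By the base point free theorem \cite[Theorem~3.3]{KM98}, there is an $r\geq1$ such that $\omega_X^{\otimes r}$ is globally generated and $rm^0\in M$. We compute the minimum of $\nu$ on the algebraic stalk $R=(\rho_*\omega_X^{\otimes r})_y$ in two ways.

Since $X$ has canonical singularities, $R$ can be computed on a resolution of $X$. Proper direct images commute with analytification, so $R$ generates over $\sO^{\an}_{Y,y}$ the module described in Lemma~\ref{lem: forms}. As $\nu\geq 0$ on this ring, we obtain
\begin{equation}\label{eq: min1}
\min_{\theta\in R}\nu(\theta)=\min_{m\in rP\cap M}\langle m,w\rangle=r\langle m^0,w\rangle .
\end{equation}

Now restrict $\nu$ to $\CC(X)$. Since $\rho$ is proper and $\nu\geq0$ on $\sO_{Y,y}$, the valuation has a centre $\xi$ on $X\times_Y\mathrm{Spec}\,\sO_{Y,y}$. As $K_X$ is Cartier, there is a generator $\theta_0$ of $\omega_X$ at $\xi$. Every element of $R$ has the form $h\,\theta_0^{\otimes r}$ with $h\in\sO_{X,\xi}$, and by global generation $h$ is a unit for one of them. Hence
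\begin{equation}\label{eq: min2}
\min_{\theta\in R}\nu(\theta)=r\,\nu(\theta_0).
\end{equation}
Write $\nu(\theta_0)=\langle m,w\rangle$ with $m\in M$. Comparing \eqref{eq: min1} and \eqref{eq: min2} gives $\langle m^0-m,w\rangle=0$, so $m^0=m$ by the choice of $w$. The last assertion follows from Lemma~\ref{lem: cube}.
\end{proof}

\section{Covers with admissible branch divisor}\label{sec: exist}

In this section we construct rigid corners. Since $\pi$ need not be Galois, it is not enough to find a normal crossing point of $B$: different components might move disjoint sets of sheets. We will add one component at a time.

\begin{prop}\label{prop: exist}
Let $A=\prod_jA_j$ and $B=\sum_j\pr_j^*B_j$, where each $(A_j,B_j)$ is log canonical outside a closed subset of codimension greater than $\ell(A_j)$. If $Y$ is of general type, then it has a rigid corner.
\end{prop}

\begin{proof}
Let $y$ be a corner with components $D_1,\dots,D_k$, and let $k_j$ be the number of the $D_i$ that are pulled back from $A_j$. The group $H=H_y$ is a product of abelian subvarieties $H_j\subset A_j$. We only consider corners satisfying
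\begin{equation}\label{eq: length}
k_j+\ell(H_j)\leq\ell(A_j)\quad\text{for all }j.
\end{equation}
Any point outside $\pi^{-1}(B)$ is such a corner, of length $0$.

Assuming $H\neq0$, we will find a corner with components $D_1,\dots,D_{k+1}$, where $D_{k+1}$ is not $H$-invariant. If $D_{k+1}$ comes from $A_j$, this raises $k_j$ by one and replaces $H_j$ by a proper abelian subvariety. Thus \eqref{eq: length} persists, and after finitely many steps we reach a rigid corner.

Put $x=\pi(y)$, $D=\sum_iD_i$ and $B'=B-D$, so that $x\notin B'$. Consider the locus of points of $\bigcap_i D_i$ where the $D_i$ are smooth and transverse, and let $Z$ be its component through $x$. It is smooth and $H$-invariant. Every point of $Z$ close to $x$ is the image of a corner with the same components as $y$, so we are free to move $x$ slightly inside $Z$.

\begin{claim}\label{claim: reduced}
For general $x\in Z$, the divisor $B'|_{x+H}$ is reduced.
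\end{claim}

\begin{proof}[Proof of the claim]
We have $Z=\prod_jZ_j$ and $B'=\sum_j\pr_j^*B_j'$, so it suffices to treat each factor with $H_j\neq0$. By \eqref{eq: length}, a prime divisor of $Z_j$ then has codimension $k_j+1\leq\ell(A_j)$ in $A_j$. Hence $(A_j,B_j)$ is log canonical at its generic point. We apply adjunction \cite[Theorem~5.50]{KM98} successively to the $k_j$ transverse divisors cutting out $Z_j$. This shows that $(Z_j,B_j'|_{Z_j})$ is log canonical in codimension one, that is, $B_j'|_{Z_j}$ is reduced. In characteristic zero, the general fibre of $B'_j|_{Z_j}\to Z_j/H_j$ is then reduced as well.
\end{proof}

Fix $x$ as in Claim~\ref{claim: reduced}. Embed $H$ in a projective space, and let $\Gamma\subset H$ be a general linear section of dimension one; if $\dim H=1$ then $\Gamma=H$. It is a smooth connected curve, and $B'|_{x+\Gamma}$ is reduced. We may also require $\Gamma$ to pass arbitrarily close to $0$, which is a nonempty open condition in the classical topology.

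Let $T$ be a small polydisc through $x$, transverse to $x+H$ and of complementary dimension. The $D_i$ are $H$-invariant, so we may assume that they cut out coordinate hyperplanes on $T$. Put $T^\circ=T\setminus D$, and consider the addition map
\[
\alpha\colon T\times\Gamma\to A .
\]
We have $\alpha^{-1}(D)=(D\cap T)\times\Gamma$. After shrinking $T$, the divisor $\alpha^*B'$ is a disjoint union of sections over $T$. Therefore $\alpha^{-1}(A\setminus B)$ is homeomorphic over $T^\circ$ to $T^\circ\times\Gamma^\circ$, where $\Gamma^\circ=(x+\Gamma)\setminus B'$. Its fundamental group
\[
\ZZ^k\times\pi_1(\Gamma^\circ)
\]
acts on the set $\Phi$ of sheets of $\pi$, and $e_i\in\ZZ^k$ is a loop around $D_i$. Let
\[
\Phi'=\{\phi\in\Phi\mid e_i\phi\neq\phi\text{ for all }1\leq i\leq k\}.
\]
This set is nonempty, because $y$ is a corner and $x+\Gamma$ passes close to $x$. It is stable under the whole group, because the $e_i$ are central.

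\begin{claim}\label{claim: meridian}
Some loop around a puncture of $\Gamma^\circ$ acts nontrivially on $\Phi'$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not, and let $z\in T^\circ$. The curve $z+\Gamma$ is transverse to the divisor $B|_{z+H}=B'|_{z+H}$, and meets all of its components. Moreover,
\[
\pi_1\bigl((z+\Gamma)\setminus B\bigr)\to\pi_1\bigl((z+H)\setminus B\bigr)
\]
is surjective. For a general linear section this is the Lefschetz theorem for smooth quasi-projective varieties \cite[Part~II, \S1.2]{GM88}. It then holds for all smooth sections transverse to the divisor, since these form a connected and topologically locally trivial family of punctured curves.

Consequently $\Phi'$ is stable under $\pi_1((z+H)\setminus B)$, and all loops around components of the divisor act trivially on it. The components of $\pi^{-1}(z+H)$ corresponding to $\Phi'$ are thus birational to \'etale covers of $H$, which are abelian varieties of positive dimension. As $z$ varies in $T^\circ$, they sweep out a subset of $Y$ with nonempty interior in the classical topology. This is impossible, since a subvariety through a very general point of a variety of general type is of general type.
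\end{proof}

By Claim~\ref{claim: meridian} there are a point $x'\in(x+\Gamma)\cap B'$, a loop $h$ around it, and a sheet $\phi$ that is moved by each of $e_1,\dots,e_k,h$. The curve $x+\Gamma\subset Z$ meets $B'$ with multiplicity one at $x'$. Hence exactly one component $D_{k+1}$ of $B'$ passes through $x'$. It is smooth there and transverse to $Z$, and it is not $H$-invariant.

Thus $B$ has normal crossings at $x'$, and the local monodromy group is generated by $e_1,\dots,e_k,h$. The orbit of $\phi$ under this group determines a point of $Y$ over $x'$, which is the required corner.
\end{proof}

\section{Varieties with \texorpdfstring{$\chi(\omega_X)=0$}{vanishing Euler characteristic}}\label{sec: chi}

\subsection{The monodromy at a rigid corner}

We use the following result; see \cite{PPS17} for a more general version.

\begin{thm}[Chen--Jiang \cite{CJ18}]\label{thm: CJ}
Let $a\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Then there is a finite decomposition
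\begin{equation}\label{eq: CJ}
a_*\omega_X\cong\bigoplus_\lambda p_\lambda^*\sF_\lambda\otimes Q_\lambda,
\end{equation}
where $p_\lambda\colon A\to A/H_\lambda$ is the quotient by an abelian subvariety, $\sF_\lambda$ is a nonzero M-regular sheaf on $A/H_\lambda$, and $Q_\lambda$ is a torsion line bundle on $A$.
\end{thm}

Passing to a resolution, the same holds if $X$ has canonical singularities. All we need about M-regularity is that $\chi(\sF_\lambda)>0$ (\cite{PP03}). A summand with $H_\lambda\neq0$ has Euler characteristic zero by Riemann--Roch, and $\chi(\omega_X)=\chi(a_*\omega_X)$ by Grauert--Riemenschneider vanishing. Hence $\chi(\omega_X)\geq0$, and
\begin{equation}\label{eq: chi0}
\chi(\omega_X)=0\iff H_\lambda\neq0\text{ for all }\lambda.
\end{equation}

The fibrations $X\to A/H_\lambda$ are the main tool in \cite{CDJ14, CJ14, DJL17}. We need the following local consequence of their existence.

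\begin{prop}\label{prop: integral}
Let $X$ be a projective variety with canonical singularities and $\chi(\omega_X)=0$. Let $a\colon X\to A$ be generically finite and surjective, and let $y\in Y$ be a rigid corner. Then, in Notation~\ref{nota: corner}, every $m\in M$ has an integral coordinate.
\end{prop}

\begin{proof}
Outside a subset of codimension two in $A$, the morphism $\rho$ is an isomorphism and $\pi$ is flat. There $\pi_*\sO_Y$ is dual to $a_*\omega_X$, by duality for finite morphisms. Both $\pi_*\sO_Y$ and $(a_*\omega_X)^\vee$ are reflexive, and the $p_\lambda$ are flat. So \eqref{eq: CJ} gives
\[
\pi_*\sO_Y\cong\bigoplus_\lambda p_\lambda^*(\sF_\lambda^\vee)\otimes Q_\lambda^{-1}.
\]

Let $V$ be an affine neighborhood of $p_\lambda(x)$, and shrink $\Delta$ so that $p_\lambda(\Delta)\subset V$. A section of $\sF_\lambda^\vee$ over $V$ defines a section $\tau$ of $\pi^*Q_\lambda$ over $(p_\lambda\pi)^{-1}(V)$. Fix a trivialization $Q_\lambda^{\otimes r}\cong\sO_A$ and a holomorphic frame $\epsilon$ of $Q_\lambda$ over $\Delta$ with $\epsilon^r=1$, and write $\tau=f\epsilon$ on $U$. The regular function $\tau^r$ is locally constant on the fibres of the proper morphism $p_\lambda\pi$, and hence so is $f$. By \eqref{eq: chi0}, we conclude that $\sO^{\an}_{Y,y}$ is generated as an $\sO^{\an}_{A,x}$-module by functions $f$, each of which is locally constant along the cosets of some abelian subvariety $H_\lambda\neq0$.

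\begin{claim}\label{claim: invariant}
For each such $f$ there is an index $i$ with $g_i^*f=f$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $y$ is rigid, some $D_i$ is not $H_\lambda$-invariant. So there is a constant vector field $\partial$ tangent to $H_\lambda$ that is transverse to $D_i$ at a general point of $D_i\cap\Delta$. Near this point, choose coordinates $u_1,\dots,u_n$ with $B=(u_1=0)$ and $\partial=\partial/\partial u_1$. Every branch of $f$ is annihilated by $\partial$, and is therefore unchanged when $u_1$ turns around $0$. Thus $g_i^*f=f$ on an open subset of $U$, and so on all of $U$.
\end{proof}

The operators $g_i^*$ commute and are $\sO^{\an}_{A,x}$-linear. By Claim~\ref{claim: invariant}, the product $\prod_{i=1}^k(1-g_i^*)$ annihilates $\sO^{\an}_{Y,y}$. Applying it to $t^m$ and using \eqref{eq: monodromy}, we see that every $m\in M\cap\sigma$ has an integral coordinate. Since $\ZZ^k\subset M$, the same follows for every $m\in M$.
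\end{proof}

Propositions~\ref{prop: vertex} and \ref{prop: integral} together give a criterion that involves no global assumption on $B$.

\begin{thm}\label{thm: corner}
Let $X$ be a Gorenstein minimal variety of general type, and $a\colon X\to A$ a generically finite surjective morphism. If $Y$ has a rigid corner, then $\chi(\omega_X)>0$.\qed
\end{thm}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\mu$ be as in Definition~\ref{def: admissible}, and let $X_1$ be a connected component of $X\times_A\prod_jA_j$. It is \'etale over $X$. Hence it is Gorenstein minimal of general type, and $\chi(\omega_{X_1})$ is a positive multiple of $\chi(\omega_X)$. The branch divisor of $X_1\to\prod_jA_j$ is a sum of components of $\mu^*B$, so it satisfies the hypothesis of Proposition~\ref{prop: exist}. There is therefore a rigid corner, and $\chi(\omega_{X_1})>0$ by Theorem~\ref{thm: corner}.

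In case (i), $B$ is admissible with $s=1$. In case (ii), let $Y_j$ be the normalization of $A_j$ in $\CC(V_j)$. The finite morphism $\prod_jY_j\to A$ factors through $Y$, so every component of $B$ is pulled back from one of the simple factors $A_j$. Hence $B$ is admissible.
\end{proof}

\begin{thm}\label{thm: nonsurj}
Let $X$ be a Gorenstein minimal variety of general type, and let $a\colon X\to A$ be generically finite onto its image $W$. Let $H$ be the largest abelian subvariety with $W+H=W$, and $F$ a connected component of a general fibre of $X\to W/H$. Suppose that either $H=0$, or the induced morphism from $F$ onto a translate of $H$ has admissible branch divisor. Then $\chi(\omega_X)>0$.
\end{thm}

\begin{proof}
Suppose that $\chi(\omega_X)=0$, so that all $H_\lambda$ in \eqref{eq: CJ} are nonzero. The sheaf $a_*\omega_X$ is torsion-free on $W$. Thus each summand has support $W$, which gives $H_\lambda\subset H$. In particular $H\neq0$.

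Let $z+H\subset W$ be a general coset, and $X_z=a^{-1}(z+H)$. By generic base change, $a_*\omega_{X_z}$ is the restriction of \eqref{eq: CJ} to $z+H$. Up to a torsion twist, each summand is pulled back from a quotient of smaller dimension, so $\chi(\omega_{X_z})=0$. Every component of $X_z$ contributes nonnegatively, and therefore $\chi(\omega_F)=0$. But $F$ is a Gorenstein minimal variety of general type, so this contradicts Theorem~\ref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: top}]
By Theorem~\ref{main1} we have $\chi(\omega_{X'})>0$. Both assertions follow from this by well-known arguments.

(i) A real closed one-form without zeros gives a fibre bundle $u\colon X'\to S^1$ by \cite{Tis70}. For a general unitary local system $L$ of rank one on $S^1$, the Leray spectral sequence yields $H^*(X',u^*L)=0$. By the Hodge decomposition we get $H^*(X',\omega_{X'}\otimes u^*L)=0$. Hence $\chi(\omega_{X'})=0$, a contradiction.

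(ii) We argue as in \cite[\S2]{JLZ21}. The automorphism acts trivially on $H^*(X',\sO_{X'})$, so its holomorphic Lefschetz number is $\chi(\sO_{X'})\neq0$, and it has a fixed point. On the Albanese variety it induces a translation with a fixed point, which is the identity.
\end{proof}

\section{Examples}\label{sec: ex}

Fix integers $d,n\geq2$. For $1\leq i\leq n$, let $L_i$ be a line bundle of degree one on an elliptic curve $E_i$. Let $C_i\to E_i$ be the cyclic cover of degree $d$ defined by a reduced member of $|L_i^{d}|$. The direct image of $\omega_{C_i}$ is $\bigoplus_{j=0}^{d-1}L_i^{j}$. A generator of the Galois group acts by $\exp(2\pi\sqrt{-1}/d)$ on the tangent line at every ramification point.

Let $G\subset(\ZZ/d\ZZ)^n$ be a subgroup containing no nonzero multiple of any $e_i$, and consider
\[
Y=(C_1\times\dots\times C_n)/G\longrightarrow A=E_1\times\dots\times E_n .
\]
The branch divisor has normal crossings. It is also ample, so $Y$ is of general type by \cite[Theorem~13]{Kaw81}. Quotient singularities are rational, so for any resolution $\widetilde Y$ we have
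\begin{equation}\label{eq: chi example}
\chi(\omega_{\widetilde Y})=\sum j_1\cdots j_n ,
\end{equation}
where the sum runs over the $(j_1,\dots,j_n)\in\{0,\dots,d-1\}^n$ that are orthogonal to $G$ modulo $d$.

\begin{ex}[Index one and index two]
Let $d=2$, and let $G$ be generated by $(1,\dots,1)$. Then $Y$ has isolated canonical singularities of type $\frac12(1,\dots,1)$, and $K_Y$ is ample. The singular points are rigid corners, and at each of them $P$ has the single vertex $(\frac12,\dots,\frac12)$.

If $n$ is even, this vertex lies in $M$, the divisor $K_Y$ is Cartier, and $\chi(\omega_Y)=1$. If $n$ is odd, $K_Y$ has index two and $\chi(\omega_Y)=0$. The case $n=3$ is the example of \cite{EL97}.
\end{ex}

\begin{ex}[Smooth minimal varieties with non-canonical $Y$]
Let $d>n$, and let $G$ be generated by $(1,\dots,1)$. The singularities of $Y$ are of type $\frac1d(1,\dots,1)$, and are neither canonical nor Gorenstein. Blowing them up gives a smooth variety $X$. Its exceptional divisors are copies of $\PP^{n-1}$, on which $\omega_X$ restricts to $\sO(d-n)$. They contain all rational curves of $X$, so $K_X$ is nef by the cone theorem.

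Here the vertices of $P$ are the permutations of $\frac1d(1,\dots,1,d-n+1)$. They lie in $M$, as Proposition~\ref{prop: vertex} requires, and each gives a positive term in \eqref{eq: chi example}.
\end{ex}

\begin{ex}[Non-canonical $Y$ with vanishing Euler characteristic]
Let $d=p\geq5$ be prime and $n=p+1$. Choose representatives $u_1,\dots,u_n\in\FF_p^2$ of the points of $\PP^1(\FF_p)$ with $u_1+u_2+u_3=0$. Let $G$ be the kernel of the map $\FF_p^n\to\FF_p^2$ sending $e_i$ to $u_i$; compare the $(\ZZ/p\ZZ)^2$-covers in \cite{DJL17}.

Every linear form on $\FF_p^2$ vanishes on some $u_i$, so \eqref{eq: chi example} gives $\chi(\omega_{\widetilde Y})=0$. Along a locus of codimension three, $Y$ has singularities of transverse type $\frac1p(1,1,1)$. Thus $Y$ is not canonical, and its index is not a priori that of a minimal model. Theorem~\ref{main1} shows that no minimal model of $Y$ is Gorenstein.
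\end{ex}

\end{document}
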